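\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dw}{\,{\rm d}\omega}
\numberwithin{equation}{section}

\title[The constrained log-HLS inequality by folding]{An elementary proof of the constrained log-HLS inequality by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp logarithmic Hardy--Littlewood--Sobolev (log-HLS) inequality on $\s^2$ for densities with center of mass at the origin, including the case of equality. Two conformal maps and three foldings reduce the inequality to even densities, for which it follows from the isoperimetric inequality. No minimizer is constructed, and no classification of solutions of the mean field equation is used. The Chang--Yang conjecture on $\s^2$, on whose solution the earlier proofs depend, is recovered as a corollary.
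\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Equip the unit sphere $\s^2\subset\R^3$ with its area measure ${\rm d}\omega$, normalized to have total mass one. By the work of Moser \cite{Moser} and Onofri \cite{Onofri}, the functional
\begin{align*}
J_\alpha(u):=\alpha\int_{\s^2}|\nabla u|^2\dw+2\int_{\s^2}u\dw-\ln\int_{\s^2}e^{2u}\dw
\end{align*}
is nonnegative on $H^1(\s^2)$ exactly when $\alpha\geq1$. The dual statement is the log-HLS inequality of Carlen--Loss \cite{CL} and Beckner \cite{Beckner}. With $G$ the mean-zero Green's function of $-\Delta$, it says that for $\alpha\geq 1$
\begin{align*}
\F_\alpha(\rho):=\int_{\s^2}\rho\ln\rho\dw-\frac1\alpha\int_{\s^2}\int_{\s^2}G(\omega,\eta)(\rho(\omega)-1)(\rho(\eta)-1)\dw\dd\eta
\end{align*}
is nonnegative on the set $\Gamma$ of probability densities with $\int\rho\ln\rho\dw<\infty$.

\medskip

Aubin \cite{Aubin} found that $J_\alpha$ stays bounded below for $\alpha>\frac12$ if $e^{2u}$ has its center of mass at the origin. Chang and Yang \cite{CY} showed that the infimum is then $0$ for $\alpha$ near $1$, and conjectured that this holds for all $\alpha\geq\frac12$. After progress by several authors, among them Gui--Wei \cite{GW} and Ghoussoub--Lin \cite{GL}, the conjecture was settled by Gui and Moradifam \cite{GM}. Their sphere covering inequality shows that solutions of the Euler--Lagrange equation are axially symmetric, and such solutions were known to be constant. The analogue on $\s^N$, $N\geq3$, was recently proved by Gui, Li, Wei and Ye \cite{GLWY} through the second variation at a minimizer; see also \cite{GHLWXY}.

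\medskip

This article concerns the dual constrained inequality. We call a density \emph{balanced} if it belongs to
\begin{align*}
\Gamma_0:=\left\{\rho\in\Gamma\ \Big|\ \int_{\s^2}\omega\,\rho\dw=0\right\}.
\end{align*}
The following is the main theorem of Ghosh, Karmakar, Sinha and Verma \cite[Theorem 1.1]{GKSV}.

\begin{Th}\label{main}
Let $\alpha\geq\frac12$. Then $\inf_{\Gamma_0}\F_\alpha=0$, and $\rho\equiv1$ is the only minimizer.
\end{Th}

The proof in \cite{GKSV} obtains a minimizer by concentration--compactness, removes the Lagrange multipliers with the Kazdan--Warner identity, and then quotes the classification in \cite{GM}. As reported there, Andreasson, Berman and Svensson had reached the theorem earlier by Legendre--Fenchel duality, also using \cite{GM}. They draw from it stability results with optimal constants; see \cite{ABS}.

\medskip

We prove Theorem \ref{main} directly, in the following form. The remainder term makes a separate study of the equality case unnecessary, and its constant is not meant to be optimal.

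\begin{Th}\label{quant}
For $\alpha\geq\frac12$ and $\rho\in\Gamma_0$ we have $\F_\alpha(\rho)\geq\frac1{1944}\|\rho-1\|_{1}^2$.
\end{Th}

The order of implications between the two constrained inequalities can now be reversed.

\begin{Cor}[The Chang--Yang conjecture \cite{GM}]\label{CYcor}
Let $\alpha\geq\frac12$, and let $u\in H^1(\s^2)$ satisfy $\int_{\s^2}\omega\,e^{2u}\dw=0$. Then $J_\alpha(u)\geq0$, with equality only for constant $u$.
\end{Cor}

The proof rests on two operations that do not increase $\F_{1/2}$. The first replaces a balanced density by any conformal image of it. The second cuts a density along a great circle that bisects its mass, and keeps the better half together with its mirror image. By the hairy ball theorem, the first operation can be chosen so that the second produces a density that is again balanced. By the intermediate value theorem, a density with one mirror symmetry can then be given two more. The result is even, and even sets satisfy an improved isoperimetric inequality, which supplies the factor $2$.

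Apart from standard analysis and topology, the only inequality we quote is the isoperimetric inequality on $\s^2$. In particular, the inequalities of Onofri and Aubin and the classical log-HLS inequality are not used.

\medskip

The individual tools have a history. Frank and Lieb \cite{FL} used reflection in bisecting spheres to prove the unconstrained log-HLS inequality, and Mari\c{s} \cite{Maris} used bisecting hyperplanes to prove symmetry of constrained minimizers. Lemma \ref{hersch} is due to Hersch \cite{Hersch}; see Douady and Earle \cite{DE} for uniqueness. Folding, Hersch's lemma and a topological obstruction were combined in eigenvalue problems by Nadirashvili \cite{Nad} and Girouard--Nadirashvili--Polterovich \cite{GNP}. Lemma \ref{quarter} is a conformal version of the quartering of a plane region by perpendicular lines \cite{CR}. The even case, in primal form, is due to Osgood, Phillips and Sarnak \cite[Corollary 2.2]{OPS}; we reprove it by Talenti's level set method \cite{Talenti}. What appears to be new is the reduction of the center of mass constraint to the even case.

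\medskip

Section \ref{moves} introduces the two operations, and Section \ref{even section} treats even densities. Section \ref{reduction} carries out the reduction and proves the three statements above.

\section{Conformal maps and folding}\label{moves}

\subsection{The Green's function and the energy}
We have $G(\omega,\eta)=-2\ln|\omega-\eta|+\ln4-1\geq-1$. Put
\begin{align*}
\Hh(\rho):=\int_{\s^2}\rho\ln\rho\dw,\qquad
\E(\rho):=\int_{\s^2}\int_{\s^2}G(\omega,\eta)\rho(\omega)\rho(\eta)\dw\dd\eta .
\end{align*}
Since $G$ has mean zero in each variable, $\F_\alpha=\Hh-\frac1\alpha\E$. If $\rho\in L^2$, the potential $u=\int G(\cdot,\eta)\rho(\eta)\dd\eta$ solves $-\Delta u=\rho-1$, and
\begin{align}\label{dirichlet}
\E(\rho)=\int_{\s^2}|\nabla u|^2\dw=\max_{v\in H^1(\s^2)}\int_{\s^2}\big(2(\rho-1)v-|\nabla v|^2\big)\dw ,
\end{align}
the maximum being attained at $v=u$.

We work in the class $\Reg$ of strictly positive Lipschitz probability densities, with the uniform topology. Both operations below preserve $\Reg$. For $c>0$, we say that $\rho\in\Reg$ has property $(P_c)$ if
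\begin{align*}
\F_{1/2}(\rho)\geq c\,\|\rho-1\|_1^2. \tag{$P_c$}
\end{align*}

\subsection{Conformal maps}
Let $p=rn$ with $r\in\R$ and $n\in\s^2$, and write $t=n\cdot\omega$. The conformal dilation $\psi_p$ along $n$ and its Jacobian are
\begin{align}\label{dilation}
\psi_p(\omega)=\frac{\omega-tn+(\sinh r+t\cosh r)\,n}{\cosh r+t\sinh r},\qquad
\J_p(\omega)=(\cosh r+t\sinh r)^{-2}.
\end{align}
Every conformal map $\psi$ of $\s^2$ has the form $R\circ\psi_p$ with $R\in O(3)$, and satisfies
\[
|\psi(\omega)-\psi(\eta)|^2=\sqrt{\J_p(\omega)\J_p(\eta)}\,|\omega-\eta|^2 .
\]
The image $\psi_\#\rho$ of a density is defined by $(\psi_\#\rho)\circ\psi=\rho/\J_p$. Changing variables gives
\begin{align}\label{shift}
\Hh(\psi_\#\rho)-\Hh(\rho)=\E(\psi_\#\rho)-\E(\rho)=\Lambda_\rho(p):=2\int_{\s^2}\rho\ln(\cosh r+t\sinh r)\dw .
\end{align}

\begin{Lem}\label{conformal}
Let $\rho\in\Reg$ be balanced, and let $\psi$ be conformal.
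\begin{itemize}
\item[(a)] $\Hh(\psi_\#\rho)>\Hh(\rho)$ unless $\psi\in O(3)$, and $\F_{1/2}(\psi_\#\rho)\leq\F_{1/2}(\rho)$.
\item[(b)] If $\psi_\#\rho$ has property $(P_c)$, then $\rho$ has property $(P_{c/9})$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Write $\psi=R\circ\psi_{rn}$ with $r>0$; the case $r=0$ is trivial. For $|t|<1$, strict concavity of the logarithm gives
\[
\ln(\cosh r+t\sinh r)=\ln\Big(\frac{1+t}2e^{r}+\frac{1-t}2e^{-r}\Big)>tr .
\]
Hence $\Lambda_\rho(p)>2r\int t\rho\dw=0$. By \eqref{shift}, $\psi$ raises $\Hh$ and lowers $\F_{1/2}=\Hh-2\E$ by this amount.

(b) By (a) it suffices to show $\|\rho-1\|_1\leq3\|\psi_\#\rho-1\|_1$. The variable $t$ is uniformly distributed on $[-1,1]$, and $\J_p$ is a decreasing function of $t$. So $k(s):=\int_{\{t<s\}}(\J_p-1)\dw$ is concave, vanishes at $s=\pm1$, and has maximum $\frac12\|\J_p-1\|_1$. Therefore
\[
\tfrac12\|\J_p-1\|_1\leq\int_{-1}^1k\dd s=-\int_{\s^2}t\,\J_p\dw=\int_{\s^2}t\,(\rho-\J_p)\dw\leq\|\rho-\J_p\|_1 .
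\]
Thus $\|\rho-1\|_1\leq3\|\rho-\J_p\|_1=3\|\psi_\#\rho-1\|_1$.
\end{proof}

\begin{Lem}[Hersch]\label{hersch}
For each $\rho\in\Reg$ there is exactly one $p=p(\rho)\in\R^3$ such that $(\psi_p)_\#\rho$ is balanced. It depends continuously on $\rho$, and it lies in every plane of symmetry of $\rho$.
\end{Lem}

\begin{proof}
Since $\cosh r+t\sinh r\geq(1-|t|)\cosh r$, we have
\begin{align}\label{proper}
\Lambda_\rho(p)\geq2\ln\cosh|p|-2\max\rho .
\end{align}
So $\Lambda_\rho$ attains its minimum at some $p$. By \eqref{shift}, $\sigma=(\psi_p)_\#\rho$ has the least entropy among its conformal images. Hence $0=\nabla\Lambda_\sigma(0)=2\int\omega\,\sigma\dw$.

Suppose that $(\psi_q)_\#\rho$ is balanced too. Lemma \ref{conformal}(a), applied in both directions, gives $\psi_p\circ\psi_q^{-1}\in O(3)$. Then $\J_p=\J_q$, so $p=q$. The last two assertions follow from uniqueness, since \eqref{proper} keeps $p(\rho)$ locally bounded.
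\end{proof}

\subsection{Folding}
For $n\in\s^2$ and a function $f$ on $\s^2$, the two \emph{folds} of $f$ across the plane $n^\perp$ are
\[
f^\pm(\omega):=f\big(\omega-(n\cdot\omega)n\pm|n\cdot\omega|\,n\big).
\]
So $f^\pm$ is symmetric in $n^\perp$ and equals $f$ on $\{\pm n\cdot\omega>0\}$. We say that $n^\perp$ \emph{bisects} $\rho\in\Reg$ if each of these hemispheres has mass $\frac12$. In that case $\rho^\pm\in\Reg$.

\begin{Lem}\label{fold}
If $n^\perp$ bisects $\rho\in\Reg$ and both $\rho^+$ and $\rho^-$ have property $(P_c)$, then so does $\rho$.
\end{Lem}

\begin{proof}
The quantities $\Hh(\rho)$ and $\|\rho-1\|_1$ are the averages of their values at $\rho^+$ and $\rho^-$. If $u$ is the potential of $\rho$, then by \eqref{dirichlet}
\[
\E(\rho)=\frac12\sum_\pm\int_{\s^2}\big(2(\rho^\pm-1)u^\pm-|\nabla u^\pm|^2\big)\dw\leq\frac12\sum_\pm\E(\rho^\pm).
\]
Hence $\F_{1/2}(\rho)\geq\frac12\sum_\pm\F_{1/2}(\rho^\pm)\geq\frac c2\sum_\pm\|\rho^\pm-1\|_1^2\geq c\|\rho-1\|_1^2$.
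\end{proof}

Any plane can be made to bisect. Given $\rho\in\Reg$ and $n\in\s^2$, let $D_n=\{n\cdot\omega>h\}$ be the unique cap centered at $n$ with mass $\frac12$. The dilation
\[
\beta_{n,\rho}:=\psi_{rn},\qquad \tanh r=-h,
\]
maps $D_n$ onto $\{n\cdot\omega>0\}$, so $n^\perp$ bisects $(\beta_{n,\rho})_\#\rho$. As $\rho>0$, this dilation depends continuously on $(n,\rho)$. We also read off from \eqref{dilation}:
\begin{equation}\label{commute}
\parbox{0.82\textwidth}{if $p\cdot n=0$, then $\psi_p$ commutes with the reflection in $n^\perp$ and preserves both hemispheres $\{\pm n\cdot\omega>0\}$.}
\end{equation}

\section{The inequality for even densities}\label{even section}

Write $|E|$ for the normalized area of $E\subset\s^2$. Let ${\rm d}\ell$ be arc length divided by $4\pi$, and put $L(E)=\int_{\partial E}{\rm d}\ell$. The isoperimetric inequality on $\s^2$ (see \cite{Osserman}) states that
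\begin{align}\label{iso}
L(E)^2\geq|E|(1-|E|)
\end{align}
for every set $E$ with $C^1$ boundary. For even sets it improves as follows.

\begin{Lem}\label{even iso}
Let $E=-E$ be an open set with $C^1$ boundary, and let $s=\min\{|E|,1-|E|\}>0$. Then $L(E)^2\geq s(2-s)$.
\end{Lem}

\begin{proof}
The boundary $\partial E$ consists of finitely many disjoint Jordan curves. Form the graph whose vertices are the components of $\s^2\setminus\partial E$ and whose edges are these curves. It is a tree by the Jordan curve theorem, and the antipodal map acts on it. An automorphism of a finite tree fixes a vertex or exchanges the ends of an edge. The latter is impossible here, because exactly one end of each edge lies in $E$. So some component $\Omega$ satisfies $\Omega=-\Omega$.

The complement of $\Omega$ is a disjoint union of closed topological discs. The antipodal map permutes them, and by Brouwer's theorem it maps none to itself. Thus $\s^2\setminus\Omega$ is a disjoint union $K\cup(-K)$, where $K$ contains one disc from each pair. It contains either $E$ or the complement of $E$, so $\frac s2\leq|K|\leq\frac12$. By \eqref{iso},
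\[
L(E)^2\geq4L(K)^2\geq4|K|(1-|K|)\geq s(2-s).\qedhere
\]
\end{proof}

\begin{Prop}\label{even}
Every $\rho\in\Reg$ with $\rho(-\omega)=\rho(\omega)$ has property $(P_{1/24})$.
\end{Prop}

\begin{proof}
Assume $\rho\not\equiv1$. Let $\rho^*$ be the decreasing rearrangement of $\rho$ on $[0,1]$, and set
\[
m(a):=\int_0^a\rho^*,\qquad g(a):=m(a)-a,\qquad s(a):=\min\{a,1-a\}.
\]
The function $g$ is Lipschitz and concave, vanishes at $0$ and $1$, and has maximum $\frac12\|\rho-1\|_1$. Moreover $\int_E(\rho-1)\dw\leq g(|E|)$ for every measurable $E$.

\medskip

{\bf Step 1: the energy.} The potential $u$ of $\rho$ is even and of class $C^2$. By Sard's theorem, almost every $\tau\in(\min u,\max u)$ is a regular value. For such $\tau$, put $E_\tau=\{u>\tau\}$ and $A(\tau)=|E_\tau|$. The divergence theorem gives
\[
M(\tau):=\int_{\partial E_\tau}|\nabla u|\dd\ell=\int_{E_\tau}(\rho-1)\dw\leq g(A(\tau)).
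\]
Also $-A'(\tau)=\int_{\partial E_\tau}|\nabla u|^{-1}\dd\ell$, so $L(E_\tau)^2\leq-A'M$ by Cauchy--Schwarz. The coarea formula, Lemma \ref{even iso} and the monotonicity of $A$ now give
\begin{align}\label{energy}
\E(\rho)=\int M\dd\tau\leq\int\frac{M^2}{L(E_\tau)^2}\,(-A')\dd\tau\leq\int_0^1\frac{g^2}{s(2-s)}\dd a .
\end{align}

{\bf Step 2: the entropy.} Apply the inequality $x\ln x\geq x\ln q+x-q$ with $x=\rho^*(a)$ and $q=\frac{m(1-m)}{a(1-a)}$. Since $m'=\rho^*$, we have $\int_0^1\rho^*\ln(m(1-m))\dd a=\int_0^1\ln(a(1-a))\dd a$. Hence
\[
\int_0^1\rho^*\ln q\dd a=-\int_0^1g'\ln(a(1-a))\dd a=\int_0^1\frac{g\,(1-2a)}{a(1-a)}\dd a .
\]
On the other hand,
\[
\int_0^1(\rho^*-q)\dd a=\int_0^1(1-q)\dd a=\int_0^1\frac{g\,(g+2a-1)}{a(1-a)}\dd a .
\]
Adding the two lines and using $a(1-a)=s(1-s)$, we get
\begin{align}\label{entropy}
\Hh(\rho)=\int_0^1\rho^*\ln\rho^*\dd a\geq\int_0^1\frac{g^2}{s(1-s)}\dd a .
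\end{align}

{\bf Step 3.} We have $\frac1{s(1-s)}-\frac2{s(2-s)}=\frac1{(1-s)(2-s)}\geq\frac12$. So \eqref{energy}, \eqref{entropy} and the concavity of $g$ yield
\[
\F_{1/2}(\rho)\geq\frac12\int_0^1g^2\dd a\geq\frac16(\max g)^2=\frac1{24}\|\rho-1\|_1^2.\qedhere
\]
\end{proof}

\section{Reduction of the center of mass constraint to the even case}\label{reduction}

\subsection{Choosing the mirrors}
The first lemma provides one mirror symmetry without losing the constraint.

\begin{Lem}\label{hairy}
Every $\rho\in\Reg$ has a conformal image $\tilde\rho$ that is bisected by a plane $n^\perp$ for which both folds $\tilde\rho^\pm$ are balanced.
\end{Lem}

\begin{proof}
For $n\in\s^2$ let $\rho_n=(\beta_{n,\rho})_\#\rho$, and let $\rho_n^\pm\in\Reg$ be its folds across $n^\perp$. By Lemma \ref{hersch}, the vectors $p(\rho_n^\pm)$ are orthogonal to $n$ and depend continuously on $n$. Thus
\[
n\longmapsto p(\rho_n^+)-p(\rho_n^-)
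\]
is a continuous tangent vector field on $\s^2$. By the hairy ball theorem it vanishes at some $n$. Let $p$ be the common value of $p(\rho_n^\pm)$ there, and put $\tilde\rho=(\psi_p)_\#\rho_n$. By \eqref{commute}, $n^\perp$ bisects $\tilde\rho$, and $\tilde\rho^\pm=(\psi_p)_\#\rho_n^\pm$. Both of these are balanced by the choice of $p$.
\end{proof}

The second lemma provides the other two mirrors. Let $\s^1=\s^2\cap e_3^\perp$ be the equator, and write $n^*=e_3\times n$ for $n\in\s^1$.

\begin{Lem}\label{quarter}
Let $\rho\in\Reg$ be symmetric in $e_3^\perp$. Then there are $n\in\s^1$ and a conformal image of $\rho$ that is symmetric in $e_3^\perp$ and gives mass $\frac14$ to each of the four quadrants $\{\pm n\cdot\omega>0,\ \pm n^*\cdot\omega>0\}$.
\end{Lem}

\begin{proof}
For $n\in\s^1$ let $\rho_n=(\beta_{n,\rho})_\#\rho$ and $\phi_n=\beta_{n^*,\rho_n}\circ\beta_{n,\rho}$. By \eqref{commute}, the density $(\phi_n)_\#\rho$ is symmetric in $e_3^\perp$ and is bisected by both $n^\perp$ and $(n^*)^\perp$. Let $f(n)$ be its mass on $\{n\cdot\omega>0,\ n^*\cdot\omega>0\}$. The four quadrants have masses $f,\frac12-f,f,\frac12-f$, and $f$ is continuous. We need an $n$ with $f(n)=\frac14$.

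The preimage of $\{n\cdot\omega>0\}$ under $\phi_n$ is $D_n$. The preimage of $\{n^*\cdot\omega>0\}$ is a cap of mass $\frac12$ that is symmetric in $e_3^\perp$, so it is $D_{n'}$ for some $n'\in\s^1$. Thus $f(n)=\int_{D_n\cap D_{n'}}\rho\dw$. The cap $D_{n'}$ has two properties:
\begin{itemize}
\item[(i)] its boundary halves the mass of $\rho$, and is orthogonal to $\s^1$ and to $\partial D_n$;
\item[(ii)] it contains the point at which $\s^1$, traversed counterclockwise, leaves $D_n$.
\end{itemize}
These properties determine it. Indeed, $\phi_n$ maps the circles orthogonal to $\s^1$ and $\partial D_n$ to the parallels $\{n^*\cdot\omega=\text{const}\}$, and only one of these halves the mass.

Now repeat the construction starting from $n'$. The circle $\partial D_n$ satisfies (i) for $n'$. The equator leaves $D_{n'}$ at $\phi_n^{-1}(-n)$, which lies outside $\overline{D_n}$. Hence $D_{n''}=\s^2\setminus\overline{D_n}$, and
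\[
f(n')=\int_{D_{n'}\setminus D_n}\rho\dw=\tfrac12-f(n).
\]
By the intermediate value theorem, $f$ takes the value $\frac14$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{quant} and \ref{main}]
{\bf Step 1.} Let $\rho\in\Reg$ be balanced and symmetric in a plane through the origin, which we take to be $e_3^\perp$. Fold the conformal image given by Lemma \ref{quarter} across $n^\perp$, and then fold both results across $(n^*)^\perp$. Each of these foldings is across a bisecting plane, since the quadrants have equal mass. The four resulting densities are symmetric in three orthogonal planes, hence even, so they have property $(P_{1/24})$ by Proposition \ref{even}. By Lemma \ref{fold}, so does the conformal image. By Lemma \ref{conformal}(b), $\rho$ has property $(P_{1/216})$.

\medskip

{\bf Step 2.} Let $\rho\in\Reg$ be balanced, and take $\tilde\rho$ from Lemma \ref{hairy}. Step 1 applies to $\tilde\rho^+$ and $\tilde\rho^-$. So $\tilde\rho$ has property $(P_{1/216})$ by Lemma \ref{fold}, and $\rho$ has property $(P_{1/1944})$ by Lemma \ref{conformal}(b).

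\medskip

{\bf Step 3.} Let $\rho\in\Gamma_0$ and $\alpha\geq\frac12$. The densities $\rho_\varepsilon=e^{\varepsilon\Delta}\rho$ belong to $\Reg$. They are balanced, because the coordinate functions are eigenfunctions of $\Delta$. By Jensen's inequality, Step 2 and $\E(\rho_\varepsilon)\geq0$,
\[
\Hh(\rho)\geq\Hh(\rho_\varepsilon)\geq\frac1\alpha\E(\rho_\varepsilon)+\frac1{1944}\|\rho_\varepsilon-1\|_1^2 .
\]
Let $\varepsilon\to0$ along a sequence for which $\rho_\varepsilon\to\rho$ in $L^1$ and almost everywhere. Fatou's lemma for the kernel $G+1\geq0$ gives $\E(\rho)\leq\liminf\E(\rho_\varepsilon)$. This proves Theorem \ref{quant}. Theorem \ref{main} follows, since $1\in\Gamma_0$ and $\F_\alpha(1)=0$.
\end{proof}

\noindent
{\bf Optimality.} As observed in \cite{GKSV}, the threshold $\frac12$ cannot be lowered. Let $\rho$ be uniform on two antipodal caps, each of normalized area $\varepsilon$. Then $\Hh(\rho)=\ln\frac1{2\varepsilon}$ and $\E(\rho)\geq\frac12\ln\frac1{4\varepsilon}-1$. For $0<\alpha<\frac12$ this gives $\F_\alpha(\rho)\to-\infty$ as $\varepsilon\to0$.

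\begin{proof}[Proof of Corollary \ref{CYcor}]
The density $\rho=e^{2u}/\int e^{2u}\dw$ lies in $\Gamma_0\cap L^2$, since $e^{u}$ is in every $L^q$, $q<\infty$, when $u\in H^1(\s^2)$. Taking $v=\alpha u$ in \eqref{dirichlet}, we obtain
\[
J_\alpha(u)=\Hh(\rho)-\int_{\s^2}\big(2(\rho-1)u-\alpha|\nabla u|^2\big)\dw\geq\F_\alpha(\rho).
\]
By Theorem \ref{main}, the right side is positive unless $u$ is constant.
\end{proof}

\end{document}
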